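\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\spann}{span_\QQ}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\MV}{MV}

\title[Betti numbers of most polynomial systems]{What are the Betti numbers of most polynomial systems?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification:} 14M25, 14F25, 14T20, 52B20}
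\thanks{\emph{Keywords:} sparse polynomials, Newton polytopes, Betti numbers, Lefschetz theorem, tropical geometry}

\begin{document}

\begin{abstract}
What is the cohomology of the zero set of general Laurent polynomials with prescribed supports? We answer this question for arbitrary supports. The rational cohomology is generated over that of the torus by top-degree classes of subsystems, and the only relations are those forced by dimension. This expresses every Betti number through mixed volumes and dimensions of spans of the supports, and it determines all mixed Hodge numbers. Degree zero gives back the irreducibility criterion of Yu and Khovanskii. The same argument describes the integral cohomology of any stable intersection of tropical hypersurfaces and shows that its links are Cohen--Macaulay. In particular it gives the combinatorial proof of connectivity that Yu asked for.
\end{abstract}

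\maketitle

\section{Introduction}

Take $k$ Laurent polynomials in $n$ variables, with prescribed monomials and general complex coefficients, and let $Z$ be their common zero set in the torus $T=(\CC^*)^n$. Yu~\cite{Yu} determined when the polynomials generate a prime ideal. Since they define a smooth scheme, this happens exactly when $b_0(Z)=1$. What are the other Betti numbers of $Z$?

If all Newton polytopes have dimension $n$, the answer is classical. By a Lefschetz theorem, $Z$ has the cohomology of $T$ in degrees below $n-k$~\cite{DK,Oka}, and the remaining Betti number comes from the Euler characteristic~\cite{Kho78}. For other supports the Lefschetz theorem fails, in several ways.
\begin{enumerate}
\item[(1)] Classes of the torus may vanish too early; e.g.\ the class of $\frac{dx}{x}\wedge\frac{dy}{y}$ is zero on the threefold $a+bx+cy=0$ in $(\CC^*)^4$.
\item[(2)] New classes may appear too early; e.g.\ if $f(x,y)$ defines a curve $C$ and $g(x,y,z,w)$ has a four-dimensional Newton polytope, then the surface $f=g=0$ has $b_1=b_1(C)+2$, which can be arbitrarily large.
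\item[(2')] The new classes may come from a subsystem that is visible only after a monomial change of coordinates; e.g.\ two equations $f_1(xu,y,z)$ and $f_2(xu,y,z)$ can play the role of $f$. In degree zero this is the obstruction to primeness found in~\cite{Yu}.
\item[(3)] Products of new classes with classes of the torus may in turn vanish too early; e.g.\ add two unused variables in (2), so that $Z$ is a fourfold. A new class from $H^1(C)$ has nonzero product with $\frac{dz}{z}$, but zero product with $\frac{dz}{z}\wedge\frac{dw}{w}$.
\item[(4)] Several subsystems may interact; e.g.\ the surface $f(x,y)=g(z,w)=h(xz,u)=0$ in $(\CC^*)^5$ maps to three plane curves, and its first Betti number is one less than the sum of theirs.
\end{enumerate}

Theorem~\ref{thm:main} says that nothing else happens. It presents $H^*(Z;\QQ)$, for all supports, by generators and relations over $H^*(T;\QQ)$. Its numerical consequence is easy to state. For $J\subseteq[k]:=\{1,\dots,k\}$ let $Z_J\subseteq T$ be the zero set of the equations indexed by $J$. After splitting off a torus we may assume that the sum of the Newton polytopes has dimension $n$. Then
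\begin{equation}\label{eq:betti}
b_i(Z)=\sum_{J\subsetneq[k]}(-1)^{k-|J|-1}\,b_i(Z_J)\qquad\text{for all } i<n-k .
\end{equation}
Together with the Euler characteristic, this determines all Betti numbers by induction on $k$. The same holds for the mixed Hodge numbers.

For arbitrary supports, Bernstein~\cite{Bernstein} counted the points of $Z$ when $k=n$, and Khovanskii~\cite{Kho78} found the Euler characteristic. Danilov and Khovanskii~\cite{DK} computed the alternating sums over $i$ of the mixed Hodge numbers of $H^i(Z)$; see also~\cite{Hamm}. To separate the degrees they use purity, in the compact case, or the Lefschetz theorem. The number $b_0(Z)$ is the subject of~\cite{Yu} and of Khovanskii's paper~\cite{Kho16}, which Zhizhin~\cite{Zhizhin} extended to all characteristics. We know of no earlier formula for the higher Betti numbers that holds for all supports.

\medskip

Over the integers there is one more phenomenon.
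\begin{enumerate}
\item[(5)] The homology may have torsion; e.g.\ the surface
\[
a+bx+cy=a'+b'xu^\ell+c'yv^\ell=0
\]
is a covering of the product of two thrice-punctured spheres. Its fundamental group is the fiber product of two free groups of rank two over $(\ZZ/\ell)^2$. By Hopf's formula, $H_1\cong\ZZ^4\oplus\ZZ/\ell$.
\end{enumerate}
We show that torsion is confined to an explicit finite set of primes, but we do not compute it there.

Section~\ref{sec:main} contains the main theorem and its proof. In Section~\ref{sec:tropical} we run the same argument for stable intersections of tropical hypersurfaces.

\section{Main Theorem}
\label{sec:main}

Let $A_1,\dots,A_k\subset\ZZ^n$ be finite sets, and let $f_1,\dots,f_k$ be Laurent polynomials with these supports. As in~\cite{Yu}, we translate the supports so that each contains $0$, and \emph{general} means that the coefficients lie in a suitable dense Zariski open set. For $J\subseteq[k]$ put
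\[
M_J=\ZZ^n\cap\spann\bigcup_{j\in J}A_j,\qquad d_J=\operatorname{rank}M_J,\qquad e_J=d_J-|J| .
\]
The torus $T_J$ with character lattice $M_J$ is a direct factor of $T$. The polynomials $(f_j)_{j\in J}$ define $Z_J\subseteq T$ and also $Y_J\subseteq T_J$, and $Z_J\cong Y_J\times(\CC^*)^{n-d_J}$. Thus $Z_{[k]}=Z$, $Z_\emptyset=T$, and $Y_\emptyset$ is a point. For general coefficients, $Y_J$ is empty or is smooth and affine of dimension $e_J$. Hence
\begin{equation}\label{eq:dim}
H^i(Y_J)=0\qquad\text{for } i>e_J .
\end{equation}

Cohomology has coefficients in a field $F$. We call $F$ \emph{admissible} if its characteristic divides none of the indices $[M_J:\sum_{j\in J}M_{\{j\}}]$. The field $\QQ$ is always admissible. We write
\[
V=H^1(T)=\ZZ^n\otimes F,\qquad \Lambda=H^*(T)=\textstyle\bigwedge V,\qquad V_J=H^1(T_J)=M_J\otimes F .
\]
Admissibility says that $V_J$ is the sum of the subspaces $V_j:=V_{\{j\}}$ with $j\in J$. For a subspace $W\subseteq V$, let $(W)^m$ be the ideal of $\Lambda$ generated by $\bigwedge^mW$. It is the unit ideal if $m\le0$.

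A \emph{cube} $H$ is a family of graded abelian groups $H_J$, for $J\subseteq[k]$, with compatible maps $H_I\to H_J$ for $I\subseteq J$. Its \emph{\v Cech complex} has terms $C^p(H)=\bigoplus_{|J|=p}H_J$ and the usual alternating differential. We write $\check H^{p,i}(H)$ for the part of degree $i$ in its $p$th cohomology. A cube of sheaves $\mathcal F_J$ has a \v Cech complex in the same way, and there is a spectral sequence
\begin{equation}\label{eq:ss}
E_1^{p,i}=\bigoplus_{|J|=p}H^i(\mathcal F_J)\ \Longrightarrow\ \HH^{p+i}\bigl(C^\bullet(\mathcal F)\bigr).
\end{equation}
For a locally closed set $S$, we denote by $F_S$ the constant sheaf on $S$ extended by zero.

\medskip

Although the Lefschetz theorem fails for the intersection of our hypersurfaces, it holds for their union. The proof is the standard one of Beilinson~\cite[Lemma 3.3]{Beilinson}, with a product of projective spaces in place of one.

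\begin{lemma}\label{lem:union}
Suppose $d_{[k]}=n$, and let $F$ be any field. For general $f_1,\dots,f_k$ we have $H^i(T,Z_{\{1\}}\cup\dots\cup Z_{\{k\}})=0$ for $i<n$.
\end{lemma}

\begin{proof}
The monomials define a map $\phi:T\to\Pi=\prod_j\PP^{|A_j|-1}$. It has finite fibers because $d_{[k]}=n$, and it is affine because $T$ is affine. So $\cK=R\phi_*F[n]$ is a perverse sheaf~\cite[4.1.3]{BBD}. The coefficients of $f_j$ define a hyperplane in the $j$th factor. Let $L_j\subset\Pi$ be its preimage and let $L_J=\bigcap_{j\in J}L_j$, so that $Z_J=\phi^{-1}(L_J)$.

We claim that the natural map
\begin{equation}\label{eq:bc}
\cK\otimes F_S\longrightarrow R\phi_*F_{\phi^{-1}(S)}[n]
\end{equation}
is an isomorphism for $S=L_J$. The variety of pairs $(y,f)$, where all $f_j\ne0$ and $y\in L_J$, is an open subset of a vector bundle over $\Pi$. By smooth base change, $R\phi_*$ commutes with pullback to this variety. By generic base change (\cite[Th\'eor\`eme 1.9]{Deligne}; in the classical topology this follows from~\cite{Verdier}), it then commutes with restriction to the fiber over a general $f$. This proves the claim.

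The complement $U$ of $L_1\cup\dots\cup L_k$ is an affine space, and the \v Cech complex of the sheaves $F_{L_J}$ is a resolution of $F_U$. So \eqref{eq:bc} is also an isomorphism for $S=U$. Since $\Pi$ is compact, the group in the statement equals $H_c^{i-n}(U,\cK)$. This vanishes for $i<n$ by Artin's theorem~\cite[4.1.2]{BBD}.
\end{proof}

The second ingredient is linear algebra. Its analogue in the polynomial ring is due to Conca and Herzog~\cite{ConcaHerzog} and Derksen~\cite{Derksen}. Gandini~\cite{Gandini} transferred results of this kind to the exterior algebra in characteristic zero. We give a direct proof over any field.

\begin{lemma}\label{lem:exterior}
Let $V_1,\dots,V_k$ be subspaces of an $n$-dimensional vector space $V$. Put $V_K=\sum_{j\in K}V_j$ and $e_K=\dim V_K-|K|$, and consider the ideals
\[
\fp_J=\prod_{j\in J}(V_j),\qquad \fa_J=\sum_{K\subseteq J}(V_K)^{e_K+1}
\]
of $\Lambda=\bigwedge V$.
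\begin{enumerate}
\item The ideal $\fa_J$ is the annihilator of $\fp_J$.
\item If $V_{[k]}=V$, then the cube $J\mapsto\Lambda/\fa_J$ has $\check H^{p,i}=0$ unless $p+i=n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the field is infinite. Adjoin exterior variables $\epsilon_1,\dots,\epsilon_k$ to $\Lambda$, write $\epsilon_J$ for their product over $J$, and let
\[
\cC=\bigoplus_{p=0}^k\cC_p,\qquad \cC_p=\bigoplus_{|J|=p}\fp_J\,\epsilon_J .
\]
For $x\in\fp_J$ of degree $i$, the \emph{weight} of $x\epsilon_J$ is $i-|J|\geq0$. Let $\partial$ be the odd derivation with $\partial\epsilon_j=1$ and $\partial V=0$. Both $\partial$ and left multiplication by a vector of $V$ preserve $\cC$ and raise the weight by one. Call $v\in V$ \emph{generic} if it is nonzero and lies in no proper subspace of the form $V_K$. We prove two statements together, by induction on $n+k$.
\begin{itemize}
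\item[(A)] If $V_{[k]}=V$, then $(\cC,\partial)$ has no homology in positive weight.
\item[(B)] If $v$ is generic and $x\in\fp_{[k]}$ is homogeneous of degree $>k$ with $vx=0$, then $x\in v\,\fp_{[k]}$.
\end{itemize}
Both are trivial if $V=0$. If $V_{[k]}\ne V$, choose a linear form that vanishes on $V_{[k]}$ and takes the value $1$ on $v$. Contraction $\iota$ with this form preserves $\fp_{[k]}$, and $x=\iota(vx)+v\,\iota(x)$. This gives (B).

Now let $V_{[k]}=V\neq0$. Fix a generic $v$ and write $v=v_1+\dots+v_k$ with $v_j\in V_j$. The element $g=\prod_j(1+\epsilon_jv_j)$ is central, with inverse $\prod_j(1-\epsilon_jv_j)$. Multiplication by $g^{\pm1}$ preserves $\cC$ and the weight. Since $\partial g=vg$, we have
\begin{equation}\label{eq:conj}
\partial(gx)=g\,(\partial+v)x .
\end{equation}
The sums $\cC_{\le p}=\cC_0\oplus\dots\oplus\cC_p$ are subcomplexes of $(\cC,\partial+v)$. Their successive quotients are sums of the complexes $(\fp_J,v)$. By (B) for proper subsets $J$,
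\begin{equation}\label{eq:trunc}
(\cC_{\le p},\partial+v)\text{ has no homology in positive weight if } p<k .
\end{equation}

To prove (A), let $x\in\cC_p$ be a $\partial$-cycle of positive weight. As $\partial$ is injective on $\cC_k$, we may assume $p<k$. Reduction modulo $v$ maps $\cC$ onto the corresponding complex for the images of the $V_j$ in $V/\langle v\rangle$. By (A) for that complex, after subtracting a boundary we may assume that $x$ reduces to zero. Then $vx=0$, so $x$ is also a cycle for $\partial+v$. By \eqref{eq:trunc} we have $x=(\partial+v)z$ for some $z\in\cC$, and so $gx=\partial(gz)$ by \eqref{eq:conj}. The component of $gx$ in $\cC_p$ is $x$. Hence $x$ is a $\partial$-boundary.

By (A) and \eqref{eq:conj}, the complex $(\cC,\partial+v)$ has no homology in positive weight. By \eqref{eq:trunc} and the long exact sequence, neither has its quotient $\cC/\cC_{\le k-1}\cong(\fp_{[k]},v)$. This is (B), and the induction is complete.

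Next we show by induction on $|J|$ that
\begin{equation}\label{eq:primary}
\fp_J=\bigcap_{K\subseteq J}(V_K)^{|K|}.
\end{equation}
The inclusion $\subseteq$ and the case $J=\emptyset$ are clear. Both sides are extended from $\bigwedge V_J$, over which $\Lambda$ is free, so we may assume $J=[k]$ and $V_{[k]}=V$. A homogeneous element $x$ of the right side has degree at least $k$, and by induction it lies in every $\fp_{[k]\setminus j}$. So $\partial(x\epsilon_{[k]})$ is a cycle of positive weight in $\cC_{k-1}$. By (A) it equals $\partial(y\epsilon_{[k]})$ for some $y\in\fp_{[k]}$, and then $x=y$.

Finally, consider the perfect pairing of $\bigwedge^iV$ with $\bigwedge^{n-i}V$. The orthogonal complement of a homogeneous ideal is its annihilator. A monomial basis shows that the orthogonal complement of $(W)^m$ is $(W)^{\dim W-m+1}$. So \eqref{eq:primary} gives (1). It follows that the degree $i$ part of $\Lambda/\fa_J$ is dual to the degree $n-i$ part of $\fp_J$. The \v Cech complex in (2) is therefore dual to $(\cC,\partial)$, up to signs, and (2) follows from (A).
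\end{proof}

The next lemma will be the inductive step, both here and in the tropical setting.

\begin{lemma}\label{lem:compare}
Let $k\ge1$, and let $\Phi:G\to H$ be a morphism of cubes such that $\Phi_J$ is an isomorphism for $J\ne[k]$. Assume the following.
\begin{enumerate}
\item We have $\check H^{p,i}(G)=0$ for $p+i<n$, and $G_{[k]}$ is generated by the images of the other $G_J$.
\item The \v Cech complex of $H$ is the first page of a spectral sequence whose limit $\HH^m$ vanishes for $m<n$.
\end{enumerate}
Then $\Phi_{[k]}$ is bijective in degrees $<n-k$. In degree $n-k$ it is injective, its image is generated by the images of the other $H_J$, and its cokernel embeds in $\HH^n$.
\end{lemma}

\begin{proof}
For $p\le k-2$ we have $E_2^{p,i}=\check H^{p,i}(G)$, which vanishes if $p+i<n$. Let $p\in\{k-1,k\}$ and $p+i\le n$. A differential $d_r$ with $r\geq 2$ into position $(p,i)$ starts in a column $\le k-2$ and in total degree $<n$, so it is zero. One out of this position ends beyond column $k$. Hence $E_2^{p,i}=E_\infty^{p,i}$. This group is zero if $p+i<n$, and $E_2^{k,n-k}$ is a subgroup of $\HH^n$.

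By (1), the image of $\Phi_{[k]}$ is the image of the differential $C^{k-1}(H)\to H_{[k]}$. So the cokernel in degree $i$ is $E_2^{k,i}$, which gives the claims about surjectivity and the cokernel. Now let $y\in G_{[k]}$ have degree $i\le n-k$ and satisfy $\Phi(y)=0$. By (1), $y$ is the differential of some $c\in C^{k-1}(G)=C^{k-1}(H)$, and $c$ is a cocycle for $H$. Since $E_2^{k-1,i}=0$, it comes from $C^{k-2}(H)=C^{k-2}(G)$. Thus $y=0$.
\end{proof}

We are ready to name the generators and the relations. For $I\subseteq[k]$, call a class in $H^{e_I}(Y_I)$ \emph{old} if it is a sum of classes restricted from zero sets in $T_I$ of proper subsystems of $(f_i)_{i\in I}$. Choose a complement
\[
N_I\subseteq H^{e_I}(Y_I)
\]
to the old classes. In particular $N_\emptyset=F$, and $N_I=0$ if $e_I<0$. For $I\subseteq J$ put
\[
\fa_{I,J}=\sum_{I\subseteq K\subseteq J}(V_K)^{e_K-e_I+1}\ \subseteq\ \Lambda .
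\]
If $\eta\in N_I$ and $\alpha\in\bigwedge^mV_K$ with $m>e_K-e_I$, then the product $\alpha\eta$ on $Z_J$ is pulled back from $H^{m+e_I}(Y_K)$, which is zero by \eqref{eq:dim}. So $\fa_{I,J}$ annihilates the image of $N_I$, and cup product defines a map of graded $\Lambda$-modules
\[
\Phi_J:\ \bigoplus_{I\subseteq J}(\Lambda/\fa_{I,J})\otimes N_I\longrightarrow H^*(Z_J).
\]

\begin{theorem}\label{thm:main}
Let $A_1,\dots,A_k\subset\ZZ^n$ be any finite sets containing $0$, and let $F$ be admissible, for instance $F=\QQ$. For general polynomials with these supports, $\Phi_{[k]}$ is an isomorphism:
\[
H^*(Z)\ \cong\ \bigoplus_{I\subseteq[k]}\Bigl(\Lambda\Big/\sum_{K\supseteq I}(V_K)^{e_K-e_I+1}\Bigr)\otimes N_I .
\]
If $d_{[k]}=n$, then for every $i<n-k$ the sequence
\begin{equation}\label{eq:exact}
0\to H^i(T)\to\bigoplus_{|J|=1}H^i(Z_J)\to\bigoplus_{|J|=2}H^i(Z_J)\to\dots\to H^i(Z)\to0
\end{equation}
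is exact.
\end{theorem}

\begin{remark}
The proof uses only Lemma~\ref{lem:union}, the vanishing \eqref{eq:dim} and the K\"unneth formula, together with linear algebra. So the theorem holds as well for $\ell$-adic cohomology over any algebraically closed field of characteristic different from $\ell$. (Lemma~\ref{lem:union} for $\mathbb F_\ell$ implies it for $\QQ_\ell$.) The formula \eqref{eq:chi} below does need characteristic zero.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $|J|$, for all ambient tori at once, that $\Phi_J$ is an isomorphism. The case $J=\emptyset$ is trivial. By the K\"unneth formula, $H^*(Z_J)=\Lambda\otimes_{\bigwedge V_J}H^*(Y_J)$, and the ideals $\fa_{I,J}$ are extended from $\bigwedge V_J$. So $\Phi_J$ is obtained by extension of scalars from the corresponding map for the torus $T_J$. We may therefore assume that $J=[k]$, that $d_{[k]}=n$, and that the claim is known for all proper subsets of $[k]$.

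Consider the cubes
\[
H_J=H^*(Z_J),\qquad G_J=\bigoplus_{I\subseteq J,\ I\ne[k]}(\Lambda/\fa_{I,J})\otimes N_I ,
\]
where the maps of $G$ are the natural projections on each summand. The maps $\Phi_J$ give a morphism $G\to H$, which is an isomorphism for $J\neq[k]$. We check the two hypotheses of Lemma~\ref{lem:compare}.

The cube $G$ is a direct sum of cubes indexed by $I\ne[k]$. The one indexed by $I$ is supported on the sets $J\supseteq I$. The term $K=I$ of $\fa_{I,J}$ is the ideal $(V_I)$, and
\[
e_K-e_I=\dim(V_K/V_I)-|K\setminus I| .
\]
Hence $J\mapsto\Lambda/\fa_{I,J}$ is the cube of Lemma~\ref{lem:exterior} for the subspaces $(V_j+V_I)/V_I$, $j\notin I$. These subspaces span $V/V_I$ because $F$ is admissible. In $G$ this cube is shifted by $|I|$ in the \v Cech degree and by $e_I$ in the internal degree. Its cohomology therefore lies in total degree
\[
(n-d_I)+|I|+e_I=n .
\]
The maps of this cube are surjective and $I\neq[k]$, so $G_{[k]}$ is generated by the images of the other $G_J$. This is hypothesis (1).

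The \v Cech complex of the sheaves $F_{Z_J}$ resolves the extension by zero of the constant sheaf on the complement of $\bigcup_jZ_{\{j\}}$. So the spectral sequence \eqref{eq:ss} converges to $H^*(T,\bigcup_jZ_{\{j\}})$, and hypothesis (2) is Lemma~\ref{lem:union}.

By Lemma~\ref{lem:compare}, the map $G_{[k]}\to H^*(Z)$ is bijective in degrees $<n-k$, and in degree $n-k$ it is an isomorphism onto the space of old classes. The summand omitted from $G_{[k]}$ is $N_{[k]}$, a complement to that space. In degrees $>n-k$ the target vanishes by \eqref{eq:dim}. So does the source, because $\fa_{I,[k]}$ contains $(V)^{n-k-e_I+1}$. Thus $\Phi_{[k]}$ is an isomorphism.

In a degree $i<n-k$, the sequence \eqref{eq:exact} is now identified with the \v Cech complex of $G$. It is exact because $p+i<n$ for all $p\le k$.
\end{proof}

Let $P_j=\conv(A_j)$. For $J\ne\emptyset$ with $e_J\ge0$, Khovanskii's formula~\cite{Kho78} for the Euler characteristic of $Y_J$ is
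\begin{equation}\label{eq:chi}
\chi_J=(-1)^{e_J}\sum_m\MV\bigl(P_j[m_j]:j\in J\bigr).
\end{equation}
The sum runs over positive integers $(m_j)_{j\in J}$ with sum $d_J$. The polytope $P_j$ is repeated $m_j$ times, and the mixed volume is normalized so that it equals $1$ on copies of a unimodular simplex of $M_J$.

\begin{corollary}\label{cor:betti}
Define polynomials $p_J(t)$ as follows. Put $p_\emptyset=1$, and $p_J=0$ if $e_J<0$. Otherwise let $r_J(t)$ be the sum of the terms of degree $<e_J$ in
\[
\sum_{I\subsetneq J}(-1)^{|J\setminus I|-1}(1+t)^{d_J-d_I}\,p_I(t),
\]
and put $p_J(t)=r_J(t)+\bigl(\chi_J-r_J(-1)\bigr)(-t)^{e_J}$.
\begin{enumerate}
\item The Poincar\'e polynomial of $Z$ is $(1+t)^{n-d_{[k]}}\,p_{[k]}(t)$.
\item The same recipe gives $\sum h^{a,b}(H^i(Z))\,t^iu^av^b$, if $1+t$ is replaced by $1+tuv$ and $\chi_J$ by $\sum(-1)^ih^{a,b}(H^i(Y_J))\,u^av^b$. The last polynomial is computed from the Newton polytopes in~\cite{DK}.
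\item If a prime $\ell$ divides none of the indices $[M_J:\sum_{j\in J}M_{\{j\}}]$, then $H_*(Z;\ZZ)$ has no $\ell$-torsion.
\end{enumerate}
\end{corollary}

\begin{proof}
We show by induction that $p_J$ is the Poincar\'e polynomial of $Y_J$. Apply \eqref{eq:exact} in the torus $T_J$, where the subsystem $I$ has zero set $Y_I\times(\CC^*)^{d_J-d_I}$. This gives the Betti numbers in degrees $<e_J$, and the Euler characteristic gives the last one. Hence (1) holds. Statement (2) follows in the same way, since \eqref{eq:exact} is a sequence of mixed Hodge structures. The result in (1) is the same for $\QQ$ and for an admissible $\mathbb F_\ell$, which proves (3).
\end{proof}

The ideals $\fa_{I,J}$ depend on the position of the subspaces $V_j$, but the Betti numbers see only the dimensions $d_J$ and the mixed volumes. In Example (4), suppose the three curves have first Betti numbers $\beta_1,\beta_2,\beta_3$. Then $p_{\{j\}}=1+\beta_jt$ and $p_{\{i,j\}}=p_{\{i\}}p_{\{j\}}$, and we find $r_{[3]}=1+(\beta_1+\beta_2+\beta_3-1)t$. If $f,g,h$ are linear, then $\chi_{[3]}=3$ and $p_{[3]}=1+5t+7t^2$.

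We can also say exactly how much of the Lefschetz theorem survives. Let $k\geq1$ and $\delta=\min_{J\ne\emptyset}e_J$. The variety $Z$ is empty if $\delta<0$, and the dragon marriage condition of~\cite{Yu} says that $\delta\ge1$. If $\delta\geq0$, then the inequality $e_{I\cup J}+e_{I\cap J}\le e_I+e_J$ shows that there is a largest set $K_0$, possibly empty, with $e_{K_0}=0$.

\begin{corollary}\label{cor:lefschetz}
Suppose $\delta\ge0$, and take $F=\QQ$.
\begin{enumerate}
\item The kernel of $H^*(T)\to H^*(Z)$ is the annihilator of $V_1\wedge\dots\wedge V_k$.
\item The map $H^i(T)\to H^i(Z)$ is bijective for $i<\delta$. For $i=\delta$ it is injective, and its cokernel is the direct sum of the $N_J$ with $J\neq\emptyset$ and $e_J=\delta$. For $i=\delta+1$ it is not injective.
\item \textup{(Yu~\cite{Yu}, Khovanskii~\cite{Kho16})} The number of components of $Z$ is the mixed volume of $(P_j)_{j\in K_0}$, read as $1$ if $K_0=\emptyset$.
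\end{enumerate}
\end{corollary}

\begin{proof}
The image of $H^*(T)$ is the summand $\Lambda/\fa_{\emptyset,[k]}$, so (1) is Lemma~\ref{lem:exterior}(1). The ideal $\fa_{\emptyset,[k]}$ begins exactly in degree $\delta+1$. A summand with $I\ne\emptyset$ lives in degrees $\geq e_I$, and if $e_I=\delta$ then its part of degree $\delta$ is $N_I$. This gives (2). Finally, $H^0(Z)$ and $H^0(Y_{K_0})$ are both the direct sum of the $N_I$ with $e_I=0$. So (3) follows from Bernstein's theorem~\cite{Bernstein}.
\end{proof}

\section{Stable intersection of tropical hypersurfaces}
\label{sec:tropical}

Yu deduced from her theorem and from~\cite{CartwrightPayne} that, for supports satisfying her condition, the stable intersection of tropical hypersurfaces is connected through codimension one. She asked for a combinatorial proof, even for two surfaces in $\RR^3$, and for further topological properties~\cite[Section 4]{Yu}. Lemma~\ref{lem:compare} provides both. Hacking~\cite{Hacking} used Hodge theory to show that links of tropicalizations of general complete intersections of ample divisors have only top rational homology. Adiprasito proved homotopy Cohen--Macaulayness for complete intersections of pointed tropical hypersurfaces; see~\cite{TranWang} for the statement. Below, the supports are arbitrary and the hypersurfaces may overlap in any way.

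Let $g_j(w)=\max_{a\in A_j}(c_{j,a}+a\cdot w)$, with arbitrary real coefficients $c_{j,a}$. For $w\in\RR^n$, let $W_j^w$ be the span of the differences of the exponents that attain the maximum in $g_j(w)$. The domains of linearity of the $g_j$ have a common refinement $\Sigma$. The cell of $\Sigma$ whose relative interior contains $w$ has codimension $\dim\sum_jW_j^w$. By~\cite[Section 4.6]{MaclaganSturmfels}, the stable intersection of the hypersurfaces indexed by $J$ is the subcomplex
\[
X_J=\Bigl\{w\in\RR^n:\ \dim\sum_{j\in K}W_j^w\ge|K|\ \text{ for all }K\subseteq J\Bigr\}.
\]
We write $X=X_{[k]}$. The set $X_J$ is the product of $\RR^{n-d_J}$ and a polyhedral complex of dimension at most $e_J$. So $H^i(X_J)=0$ for $i>e_J$, as in \eqref{eq:dim}. All cohomology in this section has integer coefficients.

\begin{theorem}\label{thm:tropical}
Let $X$ be the stable intersection of any tropical hypersurfaces with supports $A_1,\dots,A_k$.
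\begin{enumerate}
\item For every open convex set $B\subseteq\RR^n$, the group $H^i_c(X\cap B)$ is zero for $i\ne n-k$ and free for $i=n-k$. In particular, the link of every cell of $X$ is Cohen--Macaulay over $\ZZ$.
\item There are free subgroups $N'_I\subseteq H^{e_I}(X_I)$, depending only on $(g_i)_{i\in I}$, such that restriction gives isomorphisms
\[
H^i(X)\cong\bigoplus N'_I .
\]
The sum is over all $I\subseteq[k]$ such that $e_I=i$ and $e_K\ge i$ for every $K\supseteq I$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with the integral version of the degree zero part of Lemma~\ref{lem:exterior}. For subspaces $W_1,\dots,W_k$, let $\Delta$ consist of the sets $J$ such that $\dim\sum_{j\in K}W_j\ge|K|$ for all $K\subseteq J$. Consider the cube that equals $\ZZ$ on $\Delta$ and zero elsewhere.
\begin{itemize}
\item[$(*)$] Its \v Cech cohomology is free and concentrated in degree $p=\dim\sum_jW_j$.
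\end{itemize}
Indeed, $\Delta$ is the independence complex of a matroid of rank
\[
\rho=\min_{K\subseteq[k]}\Bigl(\dim\sum_{j\in K}W_j+k-|K|\Bigr)
\]
by~\cite[Section 11.1]{Oxley}. The \v Cech complex is the augmented cochain complex of $\Delta$, graded by cardinality. Since $\Delta$ is shellable~\cite{Bjorner}, its cohomology is free and concentrated in degree $\rho$. If the minimum is attained at some $K\ne[k]$, then every $j\notin K$ is a coloop, so $\Delta$ is a cone and the cohomology vanishes. Otherwise $\rho=\dim\sum_jW_j$. This proves $(*)$.

Let $\cS$ be the \v Cech complex of the sheaves $\ZZ_{X_J}$. On a relatively open cell $\sigma$ of $\Sigma$ it is constant, and by $(*)$ its stalk has free cohomology concentrated in degree $n-\dim\sigma$. If $\sigma$ meets an open convex set $B$, then $\sigma\cap B$ is homeomorphic to $\RR^{\dim\sigma}$. So $\HH_c^*(\sigma\cap B,\cS)$ is free and concentrated in degree $n$. Filtering by the dimension of cells, we get the same conclusion for $\HH^*_c(B,\cS)$.

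We prove (1) by induction on $k$, the case $k=0$ being clear. Use the spectral sequence \eqref{eq:ss} with compact supports in $B$. The columns $p<k$ lie in total degree $n$, by induction. The last column is $H^*_c(X\cap B)$, which vanishes in degrees $>n-k$ because $\dim X\le n-k$. No differential enters it in total degree $\le n$. So it embeds in $\HH^*_c(B,\cS)$, which proves the first claim. For a small ball $B$ around a point in the relative interior of a cell $\sigma$, the set $X\cap B$ is the product of $\RR^{\dim\sigma}$ and the open cone over the link of $\sigma$. Hence the reduced cohomology of the link is free and concentrated in degree $n-k-\dim\sigma-1$. So is its reduced homology. This holds for all cells, so $X$ is pure and the links are Cohen--Macaulay.

For (2) we follow the proof of Theorem~\ref{thm:main}, constructing the groups $N'_I$ by induction and starting with $N'_\emptyset=\ZZ$. After dividing by the lineality space we may assume $d_{[k]}=n$. Then every cell of $\Sigma$ is pointed. An unbounded pointed polyhedron is homeomorphic to a half-space, so it deformation retracts onto its boundary. Thus each $X_J$ deformation retracts onto the union of its bounded cells. So $\HH^*(\RR^n,\cS)$ can be computed on the compact union of the bounded cells of $\Sigma$. Filtering by cells as before, we see that it is free and concentrated in degree $n$. This is hypothesis (2) of Lemma~\ref{lem:compare} for the cube $H_J=H^*(X_J)$.

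Let $G_J$ be the direct sum of the groups $N'_I$, placed in degree $e_I$, over those $I\subseteq J$ with $I\ne[k]$ and $e_K\ge e_I$ for all $I\subseteq K\subseteq J$. If $e_K<e_I$, then $N'_I$ restricts to zero on $X_K$. So restriction defines a morphism of cubes $G\to H$, which by induction is an isomorphism for $J\ne[k]$. Apply $(*)$ to the spans of the $A_j$, $j\notin I$, modulo the span of $M_I$. It shows that the summand of $G$ indexed by $I$ has \v Cech cohomology only in total degree $(n-d_I)+|I|+e_I=n$. Also, every summand of $G_{[k]}$ comes from some $G_I$ with $I\neq[k]$. This is hypothesis (1).

By Lemma~\ref{lem:compare}, the map $G_{[k]}\to H^*(X)$ is bijective in degrees $<n-k$. In degree $n-k$ it is injective, and its cokernel is free because it embeds in $\HH^n(\RR^n,\cS)$. We take $N'_{[k]}$ to be a complement to the image. In higher degrees both sides vanish.
\end{proof}

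In particular $H^*(X)$ has no torsion. The proof also shows that formula \eqref{eq:betti} holds with $X_J$ in place of $Z_J$.

\begin{corollary}\label{cor:connected}
Suppose $\delta\ge0$. Then the reduced cohomology of $X$ vanishes in degrees $<\delta$. Moreover, $X$ has as many connected components as $X_{K_0}$, and each of them is connected through codimension one. So $X$ is connected through codimension one if $K_0=\emptyset$ or if $(P_j)_{j\in K_0}$ has mixed volume~$1$.
\end{corollary}

\begin{proof}
In degrees $<\delta$, only $I=\emptyset$ contributes to Theorem~\ref{thm:tropical}(2). Both $H^0(X)$ and $H^0(X_{K_0})$ are the direct sum of the $N'_I$ with $e_I=0$. By Theorem~\ref{thm:tropical}(1), $X$ is pure and the links of its cells of codimension at least two are connected. By induction on links, each component of such a complex is connected through codimension one. Finally, $X_{K_0}$ is a union of parallel affine subspaces. By the tropical Bernstein theorem~\cite[Section 4.6]{MaclaganSturmfels}, their number, counted with positive integer multiplicities, is the mixed volume.
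\end{proof}

The last sentence of the corollary is Yu's connectivity statement, now proved without algebraic geometry.

\section{Open Problems}

What is the torsion in $H_*(Z;\ZZ)$ at the primes excluded in Corollary~\ref{cor:betti}? Example (5) shows that it can be nonzero. That example also suggests a description of the fundamental group. If $\delta\geq1$, is $\pi_1(Z)$ the fiber product of $\pi_1(T)$ and the free groups $\pi_1(Y_I)$ over the groups $\pi_1(T_I)$, where $I$ runs over the maximal sets with $e_I=1$?

The dimension of $N_J$ is determined by Theorem~\ref{thm:main} and Corollary~\ref{cor:betti}, but only as an alternating sum. A formula without signs would help to decide when $N_J=0$.

Cohen--Macaulayness of links is a necessary condition for the shellability asked about in~\cite{MarkwigYu,Yu}. We do not settle that question. It has a positive answer for one hypersurface~\cite{BJW}. Our argument is homological, and it does not show that links of dimension at least two are simply connected.

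One can also impose linear relations on the coefficients, as in Esterov's engineered complete intersections. Partial criteria for irreducibility in this setting are given in~\cite{Esterov,Zhizhin}. Is there an analogue of Theorem~\ref{thm:main}?

\end{document}
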